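\documentclass[conference, 10pt]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amsfonts,amssymb,bm,dsfont}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\DeclareMathOperator{\Tr}{Tr}

\newcommand{\Espcc}{E_{\text{sp}}^{\text{cc}}}
\newcommand{\Ezcc}{E_0^{\text{cc}}}
\newcommand{\EH}{E_{\text{H}}}
\newcommand{\Pem}{\mathsf{P}_{\text{e}|m}}
\newcommand{\Pemax}{\mathsf{P}_{\text{e,max}}}

\begin{document}
\title{A Short Proof of the Constant Composition Sphere Packing Bound
for Classical-Quantum Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sphere packing bound for constant composition codes over
classical-quantum channels was established by Dalai and Winter. Its known
proofs tune an auxiliary state and a tilting parameter to the rate, by a
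continuity or a saddle point argument. In this paper, we give a
self-contained proof in which neither is tuned. We build the
Nussbaum-Szko\l a distributions from overcomplete families of vectors rather
than from eigenbases. The pairs of rate and exponent reached by a classical
change of measure then form a convex subset of the plane, and the bound is
read off a separating line. We then show that the same construction expresses
the exponent through Kullback-Leibler divergences, and that it covers varying
channels with a constant \emph{conditional} composition.
\end{abstract}

\section{Introduction}

For classical-quantum channels, the sphere packing bound is due to Dalai
\cite{dalai-2013}, and its constant composition form to Dalai and Winter
\cite[Th.~1]{dalai-winter-2014}, \cite{dalai-winter-2017}. Their proofs adapt
that of Shannon, Gallager and Berlekamp \cite{sgb-1967}. A codeword is tested
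against a product state $F^{\otimes n}$, the operator $F$ is optimized for
each value of a Chernoff parameter $s$, and $s$ is then matched to the rate.
The last step needs the continuity of the optimizer in $s$ and a case
analysis.

Classical channels admit the easier proof of Haroutunian
\cite{haroutunian-1968}, \cite{csiszar-korner}, a change of measure to an
auxiliary channel. When the auxiliary channel is given quantum outputs,
however, the resulting exponent is weaker \cite{winter-1999},
\cite{dalai-winter-2017}, \cite{dalai-2017}, and later proofs have kept the
optimized test. Cheng, Hsieh and Tomamichel \cite{cht-2019} combine converse
Hoeffding bounds with a saddle point in $F$ and in the R\'enyi order, and
obtain polynomial prefactors. Oufkir, Tomamichel and Berta \cite{otb-2024}
give a variant based on the dual of the meta-converse. For the exponent
alone, the shortest route we know through existing results is the following.
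One extends the converse Hoeffding bound \cite{nagaoka-2006},
\cite{ansv-2008} to codewords, which gives an expression
$\inf_F\sup_\rho$, and then exchanges the two operations using a minimax
theorem and the operator concavity of $t\mapsto t^s$. Even this route
contains two optimization arguments: one for the tilting parameter, inside
the Hoeffding bound, and one for $F$.

In this paper, we replace both by one separating line in the plane. We carry
out Haroutunian's change of measure on the classical distributions of
Nussbaum and Szko\l a \cite{nussbaum-szkola-2009}, after observing that their
inequality does not need the vectors which decompose $F$ to be orthogonal.
Two such decompositions can therefore be mixed by listing them side by side,
and convexity becomes immediate. Beyond the spectral theorem, the proof uses
only Chebyshev's inequality and the separation of two convex sets in
$\mathbb{R}^2$. It needs no hypothesis testing theorem, no operator
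concavity, no derivative and no property of the optimal $F$.

Several ingredients are borrowed. The counting of decoding operators comes
from \cite{sgb-1967}, \cite{dalai-2013}, the splitting of an overlap from
\cite{nussbaum-szkola-2009}, and the change of measure and the tilted
distributions from \cite{haroutunian-1968}, \cite{blahut-1974}. The closest
earlier argument is the Chebyshev-type bound of \cite{cht-2019}, which uses
these tools at the saddle point. Our mixing is a form of time sharing, and a
similar direct sum is used in \cite[Th.~3]{dalai-winter-2014} for
representations of graphs. What we add is the use of overcomplete
decompositions to remove the optimization arguments. The whole proof is in
Section~\ref{sec:main}; the two sections after it give by-products.

\section{Definitions}

A classical-quantum channel $\mathcal{C}$ assigns to each letter $x$ of a
finite alphabet $\mathcal{X}$ a density operator $S_x$ on a finite
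dimensional Hilbert space $\mathcal{H}$. A code of length $n$ has codewords
$\bm{x}_1,\ldots,\bm{x}_M\in\mathcal{X}^n$ and decoding operators
$\Pi_m\geq 0$ on $\mathcal{H}^{\otimes n}$ with
$\sum_m\Pi_m\leq\mathds{1}$. Its rate is $(\log M)/n$, logarithms being
natural. With $\bm{S}_{\bm{x}}=S_{x_1}\otimes\cdots\otimes S_{x_n}$, we set
\begin{equation*}
\Pem=\Tr \bm{S}_{\bm{x}_m}(\mathds{1}-\Pi_m),\qquad \Pemax=\max_m\Pem .
\end{equation*}
The code has composition $P_n$ if each letter $x$ occurs $nP_n(x)$ times in
every codeword. We denote by $E(R,P)$ the supremum of
\begin{equation*}
\limsup_{n\to\infty}-\frac1n\log\Pemax
\end{equation*}
over all sequences of codes with compositions $P_n\to P$ and with
$\liminf (\log M)/n\geq R$.

For families $V=\{V_x\}$ and $W=\{W_x\}$ of distributions on a finite set, we
write
\begin{equation*}
D(V\|W|P)=\sum_x P(x)\sum_z V_x(z)\log\frac{V_x(z)}{W_x(z)} .
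\end{equation*}
Terms of weight zero are omitted from all sums, and $\inf\emptyset=\infty$.

\section{Sphere Packing Bound for Constant Composition Codes}
\label{sec:main}

\begin{theorem}[Dalai and Winter]
\label{th:main}
Let $P$ be any distribution on $\mathcal{X}$ and let $0<\varepsilon<R$. Then
\begin{equation*}
E(R,P)\leq\Espcc(R-\varepsilon,P),
\end{equation*}
where
\begin{align*}
\Espcc(R,P)&=\sup_{\rho\geq0}\left[\Ezcc(\rho,P)-\rho R\right],\\
\Ezcc(\rho,P)&=\min_F\Big[-(1+\rho)\sum_xP(x)
\log\Tr\big(S_x^{\frac1{1+\rho}}F^{\frac\rho{1+\rho}}\big)\Big],
\end{align*}
and $F$ ranges over the density operators on $\mathcal{H}$.
\end{theorem}

\begin{IEEEproof}
Write $S_x=\sum_k\lambda_{x,k}\ket{\psi_{x,k}}\bra{\psi_{x,k}}$ in an
orthonormal basis, zero eigenvalues included. Consider finitely many nonzero
vectors $f_y$, not necessarily orthogonal or normalized, and numbers
$\mu_y>0$ such that
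\begin{equation}
\sum_y\ket{f_y}\bra{f_y}=\mathds{1},\quad
F:=\sum_y\mu_y\ket{f_y}\bra{f_y}\ \text{ has trace }1.
\label{eq:frame}
\end{equation}
For every $x$, they define two distributions on the pairs $(k,y)$,
\begin{align*}
W_x(k,y)&=\lambda_{x,k}\,|\braket{\psi_{x,k}}{f_y}|^2,\\
Q_x(k,y)&=\mu_y\,|\braket{\psi_{x,k}}{f_y}|^2 .
\end{align*}
For every $x$, let $V_x$ be any distribution which vanishes wherever $W_x$
does, and hence wherever $Q_x$ does. We call $(f,\mu,V)$ an \emph{auxiliary
system}, and attach to it the finite nonnegative numbers
\begin{equation*}
r=D(V\|Q|P),\qquad d=D(V\|W|P).
\end{equation*}
Let $\mathcal{R}\subset\mathbb{R}^2$ be the set of all points $(r,d)$ so
obtained, and let
\begin{equation*}
\EH(R,P)=\inf\{d:(r,d)\in\mathcal{R},\ r<R\}.
\end{equation*}

\emph{Step 1: $E(R,P)\leq\EH(R,P)$.}
Fix a system with $r<R$, a number $0<\delta<R-r$, and a sequence of codes as
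in the definition of $E(R,P)$. Put $\alpha=e^{n(d+\delta)}$ and
$\beta=e^{n(r+\delta)}$. Given a codeword $\bm{x}_m=(x_1,\ldots,x_n)$, bold
symbols denote products along it, such as
$\bm{\psi}_{\bm{k}}=\bigotimes_i\psi_{x_i,k_i}$,
$\bm{\mu}_{\bm{y}}=\prod_i\mu_{y_i}$ and
$\bm{V}(\bm{k},\bm{y})=\prod_iV_{x_i}(k_i,y_i)$. The operator
$\bm{F}=F^{\otimes n}$ does not depend on $m$.

Under $\bm{V}$, each of $\log(\bm{V}/\bm{W})$ and $\log(\bm{V}/\bm{Q})$ is a
sum of $n$ independent terms, bounded by a constant which depends only on the
system. Their means are $nD(V\|W|P_n)=n(d+o(1))$ and
$nD(V\|Q|P_n)=n(r+o(1))$. By Chebyshev's inequality, for large $n$ and all
$m$, the pairs $(\bm{k},\bm{y})$ with
$\bm{V}\leq\min\{\alpha\bm{W},\beta\bm{Q}\}$ have $\bm{V}$-probability at
least $1/2$. For such a pair, splitting
$\mathds{1}=(\mathds{1}-\Pi_m)+\Pi_m$ and using
$|a+b|^2\leq2|a|^2+2|b|^2$ gives
\begin{align*}
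\bm{V}(\bm{k},\bm{y})
&\leq\min\{\alpha\bm{\lambda}_{\bm{k}},\beta\bm{\mu}_{\bm{y}}\}\,
|\braket{\bm{\psi}_{\bm{k}}}{\bm{f}_{\bm{y}}}|^2\\
&\leq2\alpha\bm{\lambda}_{\bm{k}}
|\bra{\bm{\psi}_{\bm{k}}}(\mathds{1}-\Pi_m)\ket{\bm{f}_{\bm{y}}}|^2\\
&\qquad+2\beta\bm{\mu}_{\bm{y}}
|\bra{\bm{\psi}_{\bm{k}}}\Pi_m\ket{\bm{f}_{\bm{y}}}|^2 .
\end{align*}
We sum the left side over these pairs and the right side over all pairs. Both
the $\bm{\psi}_{\bm{k}}$ and the $\bm{f}_{\bm{y}}$ resolve the identity, and
$0\leq\Pi_m\leq\mathds{1}$, so
\begin{align*}
1/4&\leq\alpha\Tr\bm{S}_{\bm{x}_m}(\mathds{1}-\Pi_m)^2
+\beta\Tr\bm{F}\Pi_m^2\\
&\leq\alpha\Pem+\beta\Tr\bm{F}\Pi_m .
\end{align*}
Averaging over $m$ and using $\sum_m\Pi_m\leq\mathds{1}$, we get
\begin{equation}
1/4\leq\alpha\Pemax+\beta/M .
\label{eq:key}
\end{equation}
Since $\beta/M\to0$, eventually $\Pemax\geq e^{-n(d+\delta)}/8$. Letting
$\delta\to0$ gives $E(R,P)\leq d$.

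\emph{Step 2: $\mathcal{R}$ is convex.}
Given two systems and $0<\theta<1$, take the disjoint union of their sets of
indices $y$ and keep all the $\mu_y$. On the first part, multiply $f_y$ by
$\sqrt\theta$ and $V_x$ by $\theta$; on the second, do the same with
$1-\theta$. Condition \eqref{eq:frame} still holds. On each part $V_x$, $W_x$
and $Q_x$ are multiplied by the same factor, so their ratios do not change.
The point of the new system is thus the combination of the two given points
with weights $\theta$ and $1-\theta$.

\emph{Step 3: for every $\rho\geq0$,}
\begin{equation}
\inf_{(r,d)\in\mathcal{R}}(d+\rho r)\leq\Ezcc(\rho,P).
\label{eq:lagrange}
\end{equation}
Let $s=\rho/(1+\rho)$ and let $F$ be a positive definite density operator.
Take as $f_y$ an orthonormal eigenbasis of $F$, as $\mu_y$ its eigenvalues,
and
\begin{equation*}
V_x(k,y)=\lambda_{x,k}^{1-s}\mu_y^s\,|\braket{\psi_{x,k}}{f_y}|^2/Z_x ,
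\end{equation*}
where the normalizing constant is $Z_x=\Tr(S_x^{1-s}F^s)>0$. On its support,
$V_x=W_x^{1-s}Q_x^s/Z_x$, that is,
\begin{equation*}
\log\frac{V_x}{W_x}+\rho\log\frac{V_x}{Q_x}=-(1+\rho)\log Z_x .
\end{equation*}
Hence $d+\rho r=-(1+\rho)\sum_xP(x)\log Z_x$, which is the quantity minimized
in $\Ezcc(\rho,P)$. For $\rho>0$, the $Z_x$ are continuous in $F$ and
positive definite density operators are dense, so \eqref{eq:lagrange}
follows. For $\rho=0$, both sides of \eqref{eq:lagrange} are zero.

\emph{Step 4: $\EH(R,P)\leq\Espcc(R-\varepsilon,P)$.}
Let $t$ be a finite number with $0\leq t\leq\EH(R,P)$. The convex set
$\mathcal{R}$ misses the quadrant $\{r<R,\ d<t\}$, so a line separates the
two. Since the quadrant is unbounded below in both coordinates, this gives
$u,v\geq0$, not both zero, such that
\begin{equation*}
ud+vr\geq ut+vR\qquad\text{on }\mathcal{R}.
\end{equation*}
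If $u>0$, put $\rho=v/u$. If $u=0$, then $r\geq R$ and $d\geq0$ on
$\mathcal{R}$, and we put $\rho=t/\varepsilon$. In both cases
$d+\rho r\geq t+\rho(R-\varepsilon)$ on $\mathcal{R}$, and
\eqref{eq:lagrange} gives
\begin{equation*}
t\leq\Ezcc(\rho,P)-\rho(R-\varepsilon)\leq\Espcc(R-\varepsilon,P).
\end{equation*}
As $t$ was arbitrary, the claim follows, also when $\EH(R,P)=\infty$. Steps 1
and 4 together prove the theorem.
\end{IEEEproof}

\begin{remark}
Mixing two systems with operators $F'$ and $F''$ produces the operator
$\theta F'+(1-\theta)F''$, but we never diagonalize it. Had we insisted on
its eigenbasis, we would have had to compare its powers with those of $F'$
and $F''$. This is the use of operator concavity which Step 2 avoids.
\end{remark}

\begin{remark}
No assumption was made on the ranks of the $S_x$ or on the support of $P$. In
particular, letters with $P(x)=0$ may occur in the codewords. Inequality
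\eqref{eq:key}, and hence the theorem, also holds for the average probability
of error. The argument concerns only the exponent, and does not give the
polynomial prefactors of \cite{cht-2019}.
\end{remark}

\section{Connections with Haroutunian's Form}

Dalai and Winter asked whether their exponent has, for non-commuting states,
an interpretation comparable to Haroutunian's
\cite[Remark~1]{dalai-winter-2014}. The function $\EH$ provides one. Let
$R_\infty(P)$ be the infimum of the positive rates at which $\Espcc(R,P)$ is
finite.

\begin{theorem}
\label{th:har}
For every positive $R\neq R_\infty(P)$, we have $\EH(R,P)=\Espcc(R,P)$.
\end{theorem}

\begin{IEEEproof}
Here we do use operator concavity, through Jensen's operator inequality
\cite{hansen-pedersen}: if $A_y\geq0$, $\sum_yA_y=\mathds{1}$, $\mu_y>0$ and
$0\leq s\leq1$, then $\sum_y\mu_y^sA_y\leq(\sum_y\mu_yA_y)^s$. Take any
auxiliary system, any $\rho\geq0$, and $s=\rho/(1+\rho)$. With
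$A_y=\ket{f_y}\bra{f_y}$, we obtain
\begin{equation*}
\sum_{k,y}W_x^{1-s}Q_x^s=\Tr\Big(S_x^{1-s}\sum_y\mu_y^sA_y\Big)
\leq\Tr(S_x^{1-s}F^s).
\end{equation*}
By concavity of the logarithm,
\begin{align*}
d+\rho r&=-(1+\rho)\sum_xP(x)\sum_{k,y}V_x\log\frac{W_x^{1-s}Q_x^s}{V_x}\\
&\geq-(1+\rho)\sum_xP(x)\log\Tr(S_x^{1-s}F^s)\\
&\geq\Ezcc(\rho,P).
\end{align*}
So $r<R$ implies $d\geq\Ezcc(\rho,P)-\rho R$ for all $\rho$. With Step 4,
this gives
\begin{equation*}
\Espcc(R,P)\leq\EH(R,P)\leq\Espcc(R-\varepsilon,P).
\end{equation*}
For $R<R_\infty(P)$, all three terms are infinite. For $R>R_\infty(P)$, the
convex function $\Espcc(\cdot,P)$ is finite near $R$, hence continuous at
$R$, and we let $\varepsilon\to0$.
\end{IEEEproof}

The constraint $r<R$ can be written in terms of mutual information. Let
$(X,K,Y)$ have distribution $P(x)V_x(k,y)$, let $P_Y$ be the law of $Y$, and
put $\hat f_y=f_y/\|f_y\|$ and $q(y)=\mu_y\|f_y\|^2$. The chain rule gives
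$r=I(X;Y)+D(P_Y\|q)+\Delta$, where
\begin{equation*}
\Delta=\mathbb{E}\log\frac{V_X(K|Y)}{|\braket{\psi_{X,K}}{\hat f_Y}|^2}
\geq 0 .
\end{equation*}
Now $q$ can be any positive distribution, and it does not affect $d$. Taking
it close to $P_Y$, we find
\begin{equation*}
\EH(R,P)=\inf\{D(V\|W|P):I(X;Y)+\Delta<R\},
\end{equation*}
with the infimum over $f$ and $V$. Here $W_x$ describes the preparation of an
eigenvector of $S_x$ followed by the measurement $\{\ket{f_y}\bra{f_y}\}$.
The additional rate $\Delta$ is the divergence between the conditional law of
$K$ and the law obtained by measuring $\hat f_Y$ in the eigenbasis of $S_X$.

Two special cases are familiar. If the $S_x$ commute and a common eigenbasis
is used for both $\psi$ and $f$, then $K=Y$ and $\Delta=0$, and we are left
with Haroutunian's expression. If instead $S_x=\ket{\psi_x}\bra{\psi_x}$, let
the $f_y$ be an orthonormal basis containing a vector $g$ which is orthogonal
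to no $\psi_x$, and concentrate every $V_x$ on the outcome $g$. Then
$I(X;Y)=0$ and
\begin{equation*}
d=\Delta=\sum_xP(x)\log\frac1{|\braket{\psi_x}{g}|^2},
\end{equation*}
the quantity minimized in Marton's version of the Lov\'asz theta function
\cite{marton-1993}, \cite[Sec.~IV]{dalai-winter-2014}.

\section{Conditional Compositions}

We finally recover the bound for varying channels of
\cite[Sec.~V]{dalai-winter-2014}. Let $\mathcal{C}_a$, $a\in\mathcal{A}$, be
finitely many channels with input alphabet $\mathcal{X}$. A sequence
$\bm{a}\in\mathcal{A}^n$, known to encoder and decoder, prescribes the use of
$\mathcal{C}_{a_i}$ at time $i$. All pairs $(\bm{a},\bm{x}_m)$ are required
to have the same joint composition, which tends to $P(a)U(x|a)$ as
$n\to\infty$. Let $E(\{\mathcal{C}_a\},R,P,U)$ be the corresponding optimal
exponent, and let $\Ezcc(\mathcal{C}_a,\rho,\cdot)$ be the function of
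Theorem~\ref{th:main} for the channel $\mathcal{C}_a$.

\begin{theorem}[Dalai and Winter]
For $0<\varepsilon<R$,
\begin{multline*}
E(\{\mathcal{C}_a\},R,P,U)\\
\leq\sup_{\rho\geq0}\Big[\sum_aP(a)\Ezcc(\mathcal{C}_a,\rho,U(\cdot|a))
-\rho(R-\varepsilon)\Big].
\end{multline*}
\end{theorem}

\begin{IEEEproof}
Let $\mathcal{R}_a$ be the set $\mathcal{R}$ for the channel $\mathcal{C}_a$
and the distribution $U(\cdot|a)$, and now put
$\mathcal{R}=\sum_aP(a)\mathcal{R}_a$. A point $(r,d)$ of this set comes from
one auxiliary system for each $a$. In Step 1, use at time $i$ the system of
$a_i$. The operator $\bm{F}=F_{a_1}\otimes\cdots\otimes F_{a_n}$ is again
independent of $m$, and the two means are again $n(d+o(1))$ and $n(r+o(1))$,
so \eqref{eq:key} holds. The set $\mathcal{R}$ is convex, being a sum of
convex sets. Averaging \eqref{eq:lagrange} over $a$ gives
\begin{equation*}
\inf_{(r,d)\in\mathcal{R}}(d+\rho r)
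\leq\sum_aP(a)\Ezcc(\mathcal{C}_a,\rho,U(\cdot|a)),
\end{equation*}
and Step 4 applies without change.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{dalai-2013}
M.~Dalai, ``Lower bounds on the probability of error for classical and
classical-quantum channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~59,
no.~12, pp.~8027--8056, 2013.

\bibitem{dalai-winter-2014}
M.~Dalai and A.~Winter, ``Constant compositions in the sphere packing bound
for classical-quantum channels,'' in \emph{Proc. IEEE ISIT}, 2014,
arXiv:1401.6039.

\bibitem{dalai-winter-2017}
M.~Dalai and A.~Winter, ``Constant compositions in the sphere packing bound
for classical-quantum channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~63,
no.~9, pp.~5603--5617, 2017, arXiv:1509.00715.

\bibitem{sgb-1967}
C.~E. Shannon, R.~G. Gallager, and E.~R. Berlekamp, ``Lower bounds to error
probability for coding on discrete memoryless channels.~I,''
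\emph{Information and Control}, vol.~10, pp.~65--103, 1967.

\bibitem{haroutunian-1968}
E.~A. Haroutunian, ``Estimates of the error exponent for the semi-continuous
memoryless channel,'' \emph{Probl. Peredachi Inf.}, vol.~4, no.~4,
pp.~37--48, 1968.

\bibitem{csiszar-korner}
I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for
Discrete Memoryless Systems}. Academic Press, 1981.

\bibitem{winter-1999}
A.~Winter, ``Coding theorems of quantum information theory,'' Ph.D.
dissertation, Universit\"at Bielefeld, 1999.

\bibitem{dalai-2017}
M.~Dalai, ``Some remarks on classical and classical-quantum sphere packing
bounds: R\'enyi vs. Kullback-Leibler,'' \emph{Entropy}, vol.~19, no.~7,
art.~355, 2017.

\bibitem{cht-2019}
H.-C. Cheng, M.-H. Hsieh, and M.~Tomamichel, ``Quantum sphere-packing bounds
with polynomial prefactors,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~5,
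pp.~2872--2898, 2019.

\bibitem{otb-2024}
A.~Oufkir, M.~Tomamichel, and M.~Berta, ``Error exponent of activated
non-signaling assisted classical-quantum channel coding,'' arXiv:2410.01084,
2024.

\bibitem{nagaoka-2006}
H.~Nagaoka, ``The converse part of the theorem for quantum Hoeffding bound,''
arXiv:quant-ph/0611289, 2006.

\bibitem{ansv-2008}
K.~M.~R. Audenaert, M.~Nussbaum, A.~Szko\l a, and F.~Verstraete, ``Asymptotic
error rates in quantum hypothesis testing,'' \emph{Comm. Math. Phys.},
vol.~279, pp.~251--283, 2008.

\bibitem{nussbaum-szkola-2009}
M.~Nussbaum and A.~Szko\l a, ``The Chernoff lower bound for symmetric quantum
hypothesis testing,'' \emph{Ann. Statist.}, vol.~37, no.~2, pp.~1040--1057,
2009.

\bibitem{blahut-1974}
R.~E. Blahut, ``Hypothesis testing and information theory,'' \emph{IEEE
Trans. Inf. Theory}, vol.~20, no.~4, pp.~405--417, 1974.

\bibitem{hansen-pedersen}
F.~Hansen and G.~K. Pedersen, ``Jensen's operator inequality,'' \emph{Bull.
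London Math. Soc.}, vol.~35, no.~4, pp.~553--564, 2003.

\bibitem{marton-1993}
K.~Marton, ``On the Shannon capacity of probabilistic graphs,'' \emph{J.
Combin. Theory Ser. B}, vol.~57, no.~2, pp.~183--195, 1993.

\end{thebibliography}

\end{document}
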